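\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}
\title{The cost of restoring site percolation on a damaged square lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A random attack removes a density $x$ of sites from a square lattice at its percolation threshold. Galam and Malarz proposed two repairs: creating sites with a longer neighborhood, or giving such a neighborhood to some survivors. They estimated by simulation the density of repair sites needed for two neighborhoods. We determine rigorously the order of this cost, for both strategies and all small $x$, for every symmetric neighborhood with a bounded number of sites, uniformly in its range. We also determine, up to universal constant factors, the lowest cost attainable with $k$ bonds of range $R$, for all $k$ and $R$. On the triangular lattice, where the exponents are known, it is $xR^{-25/24+o(1)}k^{-2}+xR^{-5/4+o(1)}$ when $R$ is below the correlation length. Thus $R^{5/48+o(1)}$ well placed bonds do as well as the complete neighborhood.
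\end{abstract}

\maketitle

Most of what is known about percolation thresholds for extended neighborhoods comes from Monte Carlo simulations, which now cover long lists of neighborhoods on the square lattice \cite{mc}. Rigorous work describes some limits of large range \cite{range}. It also shows that suitable local enhancements lower the threshold however rare they are \cite{ag}. The constants in that argument come from modifying a whole box of sites, so it gives no useful dependence on the range.

Percolation is also used to model attacks on networks and their healing \cite{net}. For the square lattice at $p_c$, Galam and Malarz \cite{gm} asked how to compensate for the loss of a density $x$ of sites. Their first strategy creates a density $y$ of sites with a longer neighborhood. Their second one adds this neighborhood to a fraction $v$ of the survivors. They tabulated $y$ and $v$ for diagonal bonds (N$^3$) and for axial bonds of length two (N$^4$), and observed that the longer bonds are cheaper. Here we prove the law behind this observation, for every range and every number of bonds.

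Write $|\cdot|$ for the maximum norm. A \emph{neighborhood} is a finite set $N=-N\subset\mathbb Z^2\setminus\{0\}$ containing a vector other than a nearest neighbor vector. Its range is $\max_{u\in N}|u|$. Each site is \emph{old} with probability $p=p_c-x$ and \emph{vacant} otherwise, and is \emph{marked} with probability $t$, all independently. Old sites are occupied and have the nearest neighbor neighborhood. In the first strategy the marked vacant sites become occupied, with neighborhood $N$ only, so $y=(1-p)t$. In the second the marked old sites receive $N$ in addition, so $v=t$. In both cases we call the sites carrying $N$ \emph{hubs}. Two occupied sites are bonded if either lies in the neighborhood of the other. This is the rule intended in Ref.~\cite{gm}, whose simulations kept half of each neighborhood for technical reasons. The \emph{cost} $t_N(x)$ is the infimum of the values of $t$ at which the repaired lattice percolates.

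Let $\alpha_1(r)$ and $\alpha_4(r)$ be the critical probabilities of one arm and of four alternating arms to distance $r$. Let $L=L(x)$ and $\chi$ be the correlation length and the mean cluster size at density $p_c-x$. With $\wedge$ denoting the minimum, put
\begin{equation}
\Phi(x,R)=x\,\frac{\alpha_4(R\wedge L)}{\alpha_1(R\wedge L)^2},
\qquad
\Psi(x,R)=\big(x\,\alpha_4(R)\big)\wedge R^{-2}.
\end{equation}
The following results hold for both strategies and all $0<x\le x_0$. The positive constants $x_0,c,C$, and those implied by $\asymp$, are independent of $x$, $k$, $R$ and $N$.

\medskip
\noindent\textbf{Theorem 1.} \emph{Every neighborhood with $k$ sites and range $R$ satisfies}
\[
c\,k^{-2}\Phi(x,R)\le t_N(x)\le C\,\Phi(x,R).
\]

\noindent\textbf{Theorem 2.} \emph{For all integers $k\ge2$ and $R\ge1$, the lowest cost among neighborhoods with at most $k$ sites and range at most $R$ is}
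\[
t_*(x,k,R)\asymp k^{-2}\Phi(x,R)+\Psi(x,R).
\]

The four resulting regimes are collected in Tab.~\ref{tab}. Some of these forms are familiar from other problems. The form $1/\chi$ is the one predicted for weakly coupled layers, where Sanchis and Silva proved the lower bound by counting paths \cite{ss}. Ziff obtained the exponent $25/24$ for the growth of two nearby clusters, in connection with shortest paths \cite{ziff}. Balram and Dhar gave a scaling theory for mixtures of small and large discs \cite{bd}, a continuum analogue of complete neighborhoods. We know of no earlier matching bounds on the repair cost that are uniform in the range.

\begin{table}
\caption{Order of the lowest cost $t_*$. The last column gives its value on the triangular lattice, up to $o(1)$ in the fractional exponents.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{llll}
range & number of bonds & $t_*$ & triangular lattice\\
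\hline
$R\le L$ & $k\le1/\alpha_1(R)$ & $x\alpha_4(R)/(k\alpha_1(R))^2$ & $xR^{-25/24}k^{-2}$\\
$R\le L$ & $k\ge1/\alpha_1(R)$ & $x\alpha_4(R)$ & $xR^{-5/4}$\\
$R\ge L$ & $k\le R/\sqrt\chi$ & $1/(k^2\chi)$ & $x^{43/18}k^{-2}$\\
$R\ge L$ & $k\ge R/\sqrt\chi$ & $R^{-2}$ & $R^{-2}$
\end{tabular}
\end{ruledtabular}
\end{table}

\bigskip

Our tools come from Kesten's near-critical theory \cite{kesten}. We use Nolin's presentation \cite{nolin}, whose Secs.~4--7 treat the triangular lattice and whose Sec.~8.1 discusses other lattices. They are applied only to ordinary site percolation, since the repaired lattice is not planar.

A \emph{cluster} always means a nearest neighbor cluster of old sites. All clusters are almost surely finite. Vacant paths may use diagonal steps. Let $B(z,r)=\{w:|w-z|\le r\}$ and $B_r=B(0,r)$. The event $A_4(z;r,s)$ says that the annulus $r\le|w-z|\le s$ is crossed by two old paths which no old path in the annulus joins. Equivalently, it has four alternating arms. For $s\le r$ the event is sure. We write $\alpha_4(r,s)$ for its critical probability, define $\alpha_1(r,s)$ similarly, and set $\alpha_1(0)=1$. The length $L$ is the first size at which the probability of crossing a square falls below a fixed small constant. We ignore the rounding of radii.

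(P1) Up to any fixed multiple of $L$, the Russo--Seymour--Welsh (RSW) bounds hold at density $p$, and arm probabilities are comparable to their critical values. One has $\alpha_i(r,s)\asymp\alpha_i(s)/\alpha_i(r)$, and for some $\kappa>0$,
\begin{equation}
\alpha_1(r,s)\ge c(r/s)^{1/2},\qquad
c(r/s)^{2-\kappa}\le\alpha_4(r,s)\le C(r/s)^\kappa\alpha_1(r,s)^2 .
\label{apriori}
\end{equation}
These standard bounds rest on RSW and the BK and Reimer inequalities \cite{bk}.

(P2) One has $xL^2\alpha_4(L)\asymp1$, $\chi\asymp L^2\alpha_1(L)^2$ and $L(x/2)\asymp L(x)$. At density $p_c-x$, an annulus of radius $s$ and fixed shape is crossed with probability at most $Ce^{-cs/L}$. At density $p_c+x$, a rectangle of size $s$ and fixed shape fails to be crossed with probability at most $Ce^{-cs/L}$.

(P3) Arms ending on a box of radius $r$ are \emph{$\eta$-separated} if their ends are at least $2\sqrt\eta\,r$ from each other and from the corners, and each has a fence. A fence is a transversal crossing, of the same kind as the arm and locally joined to it, of a $\sqrt\eta\,r\times2\eta r$ rectangle protruding at its end. For every $\delta>0$ there is $\eta>0$ such that, for all large $r\le L$, the following holds on an event of probability at least $1-\delta$ determined in $B_{3r}\setminus B_r$: any four alternating arms from $B_r$ to $\partial B_{2r}$ can be rerouted outside $B_r$ to become $\eta$-separated. Requiring separated arms in $A_4$, landing on prescribed arcs, costs only a constant factor. Separated arms can be prolonged and joined through disjoint corridors, at the price of a factor depending only on $\eta$ and the shape of the corridors. This last step is RSW combined with the generalized FKG inequality for product measures. It therefore remains valid given the states of sites outside the corridors and fences.

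By (P1), for $R\le r\le CL$,
\begin{gather}
\Prob(w\text{ and }w'\text{ have old arms of length }r)\le C\alpha_1(r)\,\alpha_1(|w-w'|\wedge r),
\label{pair}\\
\sum_{|w|\le r}\alpha_1(|w|)^2\le Cr^2\alpha_1(r)^2,\qquad
\sum_{R\le|w|\le r}\alpha_4(R,|w|)\le Cr^2\alpha_4(R,r).
\label{sums}
\end{gather}

The first lemma controls sparse shortcuts and will serve for both bounds on the cost. It is in the spirit of the stability theorems of Garban, Pete and Schramm \cite{gps} and of van den Berg and Nolin \cite{bn}. Here the shortcuts are allowed to depend on the old sites.

Let every site carry an independent variable which includes its state. Fix $\ell\ge1$ and $\lambda>0$. Suppose that $D_1,D_2,\dots$ are random sets of sites such that, for all $z$ and $h$,
\begin{equation}
\{z\in D_h\}\text{ is determined in }B(z,h\ell),\qquad
\Prob\big(D_h\cap B(z,\ell)\ne\emptyset\big)\le\lambda^h .
\label{hyp}
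\end{equation}
A \emph{link of order $h$} is a pair $a,b\in D_h$ with $|a-b|\le h\ell$. A \emph{chain} is an infinite sequence of finite old paths, called its \emph{pieces}, lying in distinct clusters, in which the last site of each piece and the first site of the next form a link of a specified order. These sites are the \emph{ends} of the chain. Put $r_j=10^j\ell$. An end $z$ is \emph{$j$-regular} if the chain starts outside $B(z,2r_j)$ and all its links with an end in this box have order at most $10^j$.

Let $G(r)=r^2\alpha_4(r)$ for $r\le L$ and $G(r)=G(L)L/r$ for $r>L$, and set
\[
g_j=G(r_j)/G(r_0),\qquad \mu_j=\lambda(g_0+\dots+g_j).
\]
By Eq.~(\ref{apriori}), up to constants, $g_j$ grows at least geometrically until $r_j$ reaches $L$ and then decays geometrically. Since $G(L)\asymp1/x$,
\begin{equation}
\mu_\infty\le\frac{C\lambda}{x\ell^2\alpha_4(\ell)}\quad(\ell\le5L),\qquad
\mu_\infty\le C\lambda\quad(\ell\ge L).
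\label{mu}
\end{equation}

\noindent\textbf{Lemma 1.} \emph{There are a constant $c_0>0$ and random sets $X_j,Z_j$, with membership of $z$ determined in $B(z,3r_j)$, having the following properties.}

\emph{(a) Every $j$-regular end $z$ of a chain lies in $X_j$. If $z\notin Z_j$, then all ends of this chain in $B(z,r_j)$ lie in $B(z,r_1)$.}

\emph{(b) If $1\le i\le j$ and $\mu_j\le c_0$, a given box of radius $r_j$ meets $X_j\cap Z_i$ with probability at most $C\mu_i$.}

\emph{(c) If $\mu_\infty\le c_0$, there is almost surely no chain.}

\medskip
\noindent\emph{Proof.} Put $S_0=D_1$. For $i\ge1$ let $z\in S_i$ if one of the following holds:
\begin{itemize}
\item[(S1)] $B(z,2r_i)$ meets $D_h$ for some $h$ with $\max(1,10^{i-2})<h\le10^i$;
\item[(S2)] $i\ge2$, $z\in X_{i-2}$, and some $z'\in X_{i-2}$ has $r_{i-1}<|z'-z|\le r_i$.
\end{itemize}
Let $z\in X_j$ if, for some $i\le j$, $z\in S_i$ and $A_4(z;20r_i,r_j)$ holds. Let $Z_j=S_1\cup\dots\cup S_j$. By induction, membership in $S_j$, $X_j$ and $Z_j$ is determined within distance $3r_j$.

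We prove (a) by induction on $j$. Let $i$ be the largest index in $[1,j]$ satisfying one of the following conditions, or $i=0$ if there is none:
\begin{itemize}
\item[(1)] a link of the chain of order above $\max(1,10^{i-2})$ has an end in $B(z,2r_i)$;
\item[(2)] $i\ge2$, and the chain has an end $z'$ with $r_{i-1}<|z'-z|\le r_i$.
\end{itemize}
By maximality, or by regularity if $i=j$, the links with an end in $B(z,2r_{(i+1)\wedge j})$ have order at most $10^i$. Hence $z\in S_i$ if $i=0$ or if (1) holds. If only (2) holds, then $z$ and $z'$ are $(i-2)$-regular, and the induction hypothesis gives (S2).

Put $\rho=r_{\max(i,1)}$. No end lies at a distance in $(\rho,r_j]$ from $z$. This gives the second claim of (a), because $z\notin Z_j$ forces $i=0$. For the first claim we may assume $j\ge i+2$. A link with an end in $B(z,\rho)$ has length at most $r_i$, so its other end is in $B(z,\rho)$ too. Followed backward and forward from a link at $z$, the chain leaves $B(z,r_j)$ in both directions. It thus crosses the annulus along two different pieces. These lie in distinct clusters, so $A_4(z;20r_i,r_j)$ holds and $z\in X_j$.

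For (b), let $u_j$ and $s_j$ be the suprema, over boxes of radius $r_j$, of the probabilities of meeting $X_j$ and $S_j$. We take $c_0\le1/2$, so $\lambda\le1/2$. Then $s_0\le\lambda$, and (S1) contributes to $s_i$ at most
\[
C\,100^i\sum_{h>\max(1,10^{i-2})}\lambda^h\le C\lambda^2100^{-i}\le C\lambda^2g_i^2 .
\]
For (S2), cover the possible positions of $z$ and $z'$ by boundedly many boxes of radius $r_{i-2}$. Boxes containing $z$ and $z'$ have centers more than $8r_{i-2}$ apart, so they meet $X_{i-2}$ independently. Thus $s_i\le C(\lambda^2100^{-i}+u_{i-2}^2)$, with $u_{-1}=0$.

Now cover a box of radius $r_j$ by $C100^{j-i}$ boxes $B(w,r_i)$. For $j\ge i+2$ and $z\in B(w,r_i)$, the event $A_4(z;20r_i,r_j)$ implies $A_4(w;21r_i,r_j-r_i)$, which is independent of $S_i\cap B(w,r_i)$. Moreover,
\[
100^{j-i}\,\Prob\big(A_4(w;21r_i,r_j-r_i)\big)\le Cg_j/g_i .
\]
For $r_j\le1000L$ this is (P1). For larger $r_j$, keep the four arms up to radius $L$ and one old arm between radii $r_j/4$ and $r_j/2$, and use (P2). If $j\le i+1$, then $g_j\asymp g_i$ and no arm estimate is needed. Therefore
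\[
\frac{u_j}{g_j}\le C_1\lambda+C_1\sum_{i=1}^j\frac{\lambda^2100^{-i}+u_{i-2}^2}{g_i}.
\]
If $u_i\le2C_1\lambda g_i$ for $i<j$, the sum is at most $C\lambda\mu_j$. For small $c_0$, induction gives $u_j\le2C_1\lambda g_j$ whenever $\mu_j\le c_0$. It also gives $s_j\le C\lambda^2g_j^2$ for such $j\ge1$.

Fix $i$ and define $u'_j$, $j\ge i$, like $u_j$ but for $X_j\cap Z_i$. For $z$ in this set let $m\le j$ be largest with $z\in S_m$. Then $m\ge1$ and $A_4(z;20r_m,r_j)$ holds. If $m\ge i+2$, the point $z$ in (S2) belongs to $X_{m-2}\cap Z_i$. The same covering yields
\[
\frac{u'_j}{g_j}\le C\sum_{m=1}^{(i+1)\wedge j}\frac{s_m}{g_m}
+C\sum_{m=i+2}^j\frac{\lambda^2100^{-m}+u'_{m-2}u_{m-2}}{g_m}
\le C\lambda\mu_i+C\mu_j\max_{i\le m<j}\frac{u'_m}{g_m}.
\]
For small $c_0$, induction gives $u'_j\le C\lambda g_j\mu_i\le C\mu_i$.

For (c), note that $u_j\to0$. With probability tending to one, $B_{10r_j}$ meets neither $X_j$, nor any $D_h$ with $h>10^j$, nor any cluster of diameter at least $r_j$. On this event a chain starting in $B_{r_j}$ would have a $j$-regular end $z$ with $3r_j<|z|\le4r_j$, contrary to (a). Let $j\to\infty$. \eop

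The second lemma says that two large clusters which nearly touch are very likely to be bridged by the repair. Let $N$ have range $R$, and choose $u\in N$ with $|u|=R$ which is not a nearest neighbor vector. Let $F\subset N\cap B(u,R/100)$ have $\phi\ge1$ elements and satisfy
\begin{equation}
\sum_{f'\in F}\alpha_1(|f-f'|)\le C_0\qquad(f\in F),
\label{dilute}
\end{equation}
where $C_0$ is a fixed large constant. The choice $F=\{u\}$ is always possible.

For $b\in B_{20}$ let $A^b(n)$ be the event that $0$ and $b$ are joined by old paths to $\partial B_n$, but not to each other within $B_n$. We consider two cases, with a large parameter $M$:
\[
\begin{array}{llll}
\text{I:}& MR\le n, & \nu(r)=t\phi^2r^2\alpha_1(R)^2\alpha_4(R,r),\quad & V(r)=B_r;\\[2pt]
\text{II:}& R\ge4n,\quad & \nu(r)=tr^2\alpha_1(r)^2, & V(r)=B_r\cup B(u,r)\cup B(2u,r).
\end{array}
\]
Let $Q^b(r)$ be the event that $0$ and $b$ are connected in the repaired lattice restricted to $V(r)$.

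\medskip
\noindent\textbf{Lemma 2.} \emph{For every $\delta>0$ there is $M$ such that, in both cases, $M\le n\le L$ and $\nu(n)\ge M$ imply}
\[
\Prob\big(A^b(n)\setminus Q^b(n)\big)\le\delta\,\alpha_4(n).
\]

\noindent\emph{Proof.} We make one attempt at each of many scales, as in the couplings of conditioned arm events \cite{couple}. Fix $\delta'>0$, the corresponding $\eta$ of (P3), and an integer $T$. Consider the scales $r=100^{-s}n$, $1\le s\le T$. If $M$ is large in terms of $\eta$ and $T$, all these scales are large, $\nu(r)\ge1$, and $r\ge1000R$ in case I.

On $A^b(2r)$ there are old arms from $0$ and $b$, and a vacant path separating them with both ends on $\partial B_{2r}$. Let $\Sigma$ be the event that $Q^b(r)$ fails and that such paths exist with their four ends $\eta$-separated. Put $\Omega=\Sigma\cap A_4(0;50r,n)$ and $q=\Prob(\Omega)\asymp\Prob(\Sigma)\alpha_4(r,n)$. We claim that
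\begin{equation}
\Prob\big(A^b(n)\cap Q^b(100r)\setminus Q^b(r)\big)\ge c(\eta)\,q .
\label{claim}
\end{equation}

\emph{Case I.} Take $z\in B((10r,0),r)$ and $f,g\in F$. Let $H(z,f,g)$ be the event that $z+f$ and $z-g$ have old arms of length $R/4$ and that $A_4(z;20R,r)$ holds. Let $J(z,f,g)$ be the event that $\Omega\cap H(z,f,g)\cap A^b(n)$ holds, that old paths in $B_{100r}$ join $z+f$ to $0$ and $z-g$ to $b$, and that $z$ has the state required of a hub. This state is vacant in the first strategy and old in the second. Then
\begin{equation}
\Prob\big(J(z,f,g)\big)\ge c(\eta)\,q\,\alpha_1(R)^2\alpha_4(R,r).
\label{first}
\end{equation}

To see this, assume by symmetry that $u$ has first coordinate $R$. In $B(z,10R)$ ask for an old path from $z+f$ to the right side, one from $z-g$ to the left side, and a vacant vertical crossing between them. We place these paths, with their fences, in disjoint regions avoiding $z$, and prescribe the state of $z$. For large $R$, RSW and FKG give probability at least $c\alpha_1(R)^2$. For bounded $R$, prescribe two horizontal old rays and make all other nearby sites except possibly $z$ vacant. Prolonging the four arms to radius $r$ costs a factor $c\alpha_4(R,r)$.

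We now have three systems of four separated arms: around $0$, around $z$, and in the annulus from $50r$ to $n$. By (P3), steer each so that its old arms point up and down and its vacant arms point left and right, with the arms from $0$ and $z+f$ pointing up. Join the three upper arms, join the three lower arms, and join the vacant arms consecutively along the horizontal axis. The corridors avoid $V(r)$, so all this can be done given the variables in $V(r)$, which determine $Q^b(r)$. The resulting vacant path crosses $B_n$ and separates $0$ from $b$. This proves Eq.~(\ref{first}).

Let $W$ count the triples $(z,f,g)$ with $z$ marked for which $H$ holds, and let $W'$ count those with $z$ marked for which $J$ holds. Then $\E W'\ge c(\eta)q\nu$, where $\nu=\nu(r)$. Also $W'\le W1_\Omega$, and $W$ is independent of $\Omega$. To bound $\E W^2$, take two triples and put $d=|z-z'|$.

If $d\le100R$, let $d_1$ and $d_2$ be the distances from $z+f$ and from $z-g$ to $\{z'+f',z'-g'\}$, capped at $R$. Each of the four boxes of radius $R/4$ around these sites meets at most one other. By Eq.~(\ref{pair}), and the four arms outside $B(z,200R)$, both events $H$ hold with probability at most
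\[
C\alpha_1(R)^2\alpha_1(d_1)\alpha_1(d_2)\alpha_4(R,r).
\]
The terms with $z=z'$ carry one factor $t$ and contribute at most $C\nu$, by Eq.~(\ref{dilute}). For the others, Cauchy--Schwarz and Eq.~(\ref{sums}) give $\sum_{z'}\alpha_1(d_1)\alpha_1(d_2)\le CR^2\alpha_1(R)^2$. As $R^2\le Cr^2\alpha_4(R,r)$, they contribute at most $C\nu^2$.

If $d>100R$, use the annuli from $20R$ to $d/3$ around $z$ and $z'$, and the annulus from $2d$ to $r$ around $z$. The joint probability is at most $C\alpha_1(R)^4\alpha_4(R,d)\alpha_4(R,r)$. By Eq.~(\ref{sums}) these terms also contribute at most $C\nu^2$. Hence
\[
\Prob(W'>0)\ge\frac{(\E W')^2}{q\,\E W^2}\ge\frac{c(\eta)q\nu^2}{\nu+\nu^2}\ge \frac{c(\eta)q}{2} .
\]
When $W'>0$, a hub $z$ is bonded to $z+f$ and $z-g$, so $Q^b(100r)$ holds. This proves Eq.~(\ref{claim}).

\emph{Case II.} Here the bridge passes through a distant cluster. Take $w\in B((0,10r),r)$ and $w'\in B((0,-10r),r)$. Let $H$ be the event that $w$, $w'$, $w+2u$ and $w'+2u$ have old arms of length $r$. Let $J$ require $\Omega\cap H\cap A^b(n)$, old paths in $B_{100r}$ from $w$ to $0$ and from $w'$ to $b$, an old path in $B(2u,100r)$ from $w+2u$ to $w'+2u$, and the state of a hub at $w+u$ and $w'+u$.

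Join the inner and outer systems of arms as before, and attach $w$ and $w'$ by circuits around them. Join the two distant sites outside $B(2u,r)$. This gives $\Prob(J)\ge c(\eta)q\alpha_1(r)^4$. Let $W$ and $W'$ count the pairs with $w+u$ and $w'+u$ marked for which $H$, respectively $J$, holds. Then $\E W'\ge c(\eta)q\nu^2$ and $W'\le W1_\Omega$. The variable $W$ is independent of $\Omega$ and is a product of two independent sums. Each has second moment at most $C(\nu+\nu^2)$, by Eqs.~(\ref{pair}) and (\ref{sums}). The second moment inequality again gives Eq.~(\ref{claim}).

To finish, (P3) gives $\Prob(A^b(2r)\setminus Q^b(r))\le\Prob(\Sigma)+\delta'\Prob(A^b(r))$. Multiplying by the probability of the independent event $A_4(0;3r,n)$, we obtain
\[
\Prob\big(A^b(n)\setminus Q^b(n)\big)\le Cq+C\delta'\alpha_4(n)
\]
at each of the $T$ scales. The events in Eq.~(\ref{claim}) for different scales are disjoint subsets of $A^b(n)$. So at some scale $q\le C(\eta)\alpha_4(n)/T$. Choose first $\delta'$ small and then $T$ large. \eop

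\bigskip

We can now bound the cost from below. We show that every $N$ with at most $k$ sites and range at most $R$ satisfies
\begin{equation}
t_N(x)\ge c\,\big[k^{-2}\Phi(x,R)+\Psi(x,R)\big],
\label{lower}
\end{equation}
which gives the lower bounds in both theorems.

Consider the second strategy. A \emph{hop} through a marked site $z$ is a pair of old sites in $z+(N\cup\{0\})$. Join each marked $z$ to the clusters meeting this set. This defines a locally finite bipartite graph. If the repaired lattice percolates, the graph contains an infinite self-avoiding path. We then have an infinite sequence of distinct clusters joined by hops through distinct marked sites.

First regard every hop as a link of order one. Take $\ell=2R$, let $D_1$ consist of the sites within $R$ of a mark, and let the other $D_h$ be empty. Then Eq.~(\ref{hyp}) holds with $\lambda=CtR^2$, and Eq.~(\ref{mu}) gives $\mu_\infty\le Ct/\Psi$. By Lemma 1(c), $t_N\ge c\Psi$.

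If $R>L$, then $\Phi\asymp1/\chi$. As in Ref.~\cite{ss}, the BK inequality bounds the mean number of sites reached from the origin by $h$ such hops by $\chi[t(k+1)^2\chi]^h$. Thus $t_N\ge c\Phi/k^2$.

If $R\le L$, call a cluster \emph{large} if its diameter is at least $2R$. Let $a\in D_h$ if there are hops $(a_1,b_1),\dots,(a_h,b_h)$ through distinct marked sites, with $a_1=a$, together with the following disjoint old paths: arms of length $R$ from $a_1$ and from $b_h$, and for each $i<h$ a path of diameter below $2R$ from $b_i$ to $a_{i+1}$. This is determined within distance $h\ell$, where $\ell=5R$. By Eq.~(\ref{sums}), the mean number of sites of $B_{2R}$ in the cluster of the origin is at most $CR^2\alpha_1(R)^2$. By the BK inequality, $D_h$ meets a box of radius $\ell$ with probability at most
\[
CR^2\alpha_1(R)^2\,[t(k+1)^2]^h\,[CR^2\alpha_1(R)^2]^{h-1}\le\lambda^h,
\qquad\lambda=C'tk^2R^2\alpha_1(R)^2 .
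\]
Here Eq.~(\ref{mu}) gives $\lambda\le\mu_\infty\le Ctk^2/\Phi$. Suppose that this is at most $c_0$. The same count shows that $h$ successive hops through small clusters start at a given site with probability at most $\lambda^h$. Our infinite sequence must therefore contain infinitely many large clusters. They form a chain, since the definition of $D_h$ can be read from either end. This contradicts Lemma 1(c), and Eq.~(\ref{lower}) follows for the second strategy.

In the first strategy, give the new sites nearest neighbor bonds as well. This only adds bonds, and produces the second strategy at density $p+y$ with enriched fraction $y/(p+y)\le Ct$. Since $\Phi,\Psi\le Cx$, any $t$ below the right side of Eq.~(\ref{lower}) has $p+y\le p_c-x/2$ when $c$ is small. The second strategy is monotone in the density, and halving $x$ changes $\Phi$ and $\Psi$ only by constant factors. This proves Eq.~(\ref{lower}) for the first strategy.

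\bigskip

For the upper bounds we treat both strategies together. We show that there is a constant $\theta_1>0$ such that
\begin{equation}
t_N(x)\le C\Phi/\phi^2\quad(R\le\theta_1L),\qquad
t_N(x)\le C\Phi\quad(R>\theta_1L).
\label{upper}
\end{equation}
With $F=\{u\}$ this completes Theorem 1. The idea is to take an infinite path at density $p_c+x$ and to bypass its extra sites using hubs.

Call sites \emph{auxiliary} with probability $2x/(1-p)$, independently of everything else. The sites which are old or auxiliary then have density $p_c+x$. Let $D_h$ consist of the sites adjacent to the first site of a self-avoiding path of $h$ auxiliary sites. These sets decrease with $h$ and satisfy Eq.~(\ref{hyp}) with $\ell=2$ and $\lambda=Cx$. In particular $r_1=20$, and $\mu_i\le C(r_i/L)^\kappa$ for $r_i\le L$. Let $j$ be largest with $r_j\le L$ and $\mu_j\le c_0$, so that $r_j\ge cL$. For a small $\theta>0$, let $i$ be largest with $r_i\le\theta L$, and put $n=r_i/2$. Taking $\theta$ and then $x_0$ small ensures $2\le i\le j$.

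Let $\Lambda=KL$ with $K\ge1$. Call $w\in\Lambda\mathbb Z^2$ \emph{good} if the following conditions hold.
\begin{itemize}
\item[(i)] The horizontal and vertical $4\Lambda\times\Lambda$ rectangles centered at $w$ are crossed lengthwise by old or auxiliary sites.
\item[(ii)] $B(w,3\Lambda)$ meets neither $X_j\cap Z_i$ nor $D_{10^i+1}$.
\item[(iii)] For no $a\in D_1\cap B(w,3\Lambda)$ and $b\in B_{20}$ does the translate by $a$ of $A^b(n)\setminus Q^b(n)$ occur.
\end{itemize}
These conditions are determined in $B(w,6\Lambda)+\{0,u,2u\}$. Each such set meets a bounded number of the others, whatever $u$ and $K$ are. Any $m$ sites $w$ therefore include $cm$ whose conditions are mutually independent. By the Peierls argument there is an absolute $\varepsilon>0$ such that good sites percolate if each condition fails with probability at most $\varepsilon$.

By (P2), fix $K$ so that this holds for (i). By Lemma 1(b), (ii) fails with probability at most $CK^2\theta^\kappa+C\Lambda^2\lambda^{10^i}$. The first term is below $\varepsilon/2$ for all $\theta\le\theta_0$, say. The second tends to zero with $x$ for each fixed $\theta$.

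The set $D_1$ is independent of the old sites and the marks. When Lemma 2 applies, (iii) thus fails with probability at most
\[
C\Lambda^2x\,\delta\,\alpha_4(n)\le CK^2\delta\,\theta^{-2}.
\]
Choose $\delta$ to make this at most $\varepsilon$, and let $M(\theta)\ge1$ be the corresponding constant of Lemma 2. Put $\theta_1=\theta_0/(20M(\theta_0))$. If $R\le\theta_1L$, take $\theta=\theta_0$ and $t=C_2\Phi/\phi^2$. We are then in case I, with $\nu(n)\asymp C_2xn^2\alpha_4(n)$. If $R>\theta_1L$, take $\theta=\theta_1/2$ and $t=C_2\Phi\ge cC_2/\chi$. We are then in case II. In both cases (P2) gives $\nu(n)\ge cC_2\theta^2$, which exceeds $M(\theta)$ for a large constant $C_2$. For small $x_0$ we also have $n\ge M(\theta)$ and $t\le1$. Good sites therefore percolate.

The crossings of adjacent good sites intersect. So there is an infinite self-avoiding path of old or auxiliary sites within distance $2\Lambda$ of the good sites. By (ii), its runs of vacant sites have length at most $10^i$. Start at its first old site, move inside that cluster to the last site of the path in it, follow the next run, and repeat. This gives a chain whose links are among these runs. All but finitely many of its ends are both $i$-regular and $j$-regular. By Lemma 1(a) they lie in $X_j$, and hence, by (ii), not in $Z_i$. By Lemma 1(a) again, any two of them are either within $20$ of each other or more than $r_i$ apart.

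Call a piece \emph{long} if its endpoints are more than $r_i$ apart. Beyond an initial part of the chain, links and other pieces have displacement at most $20$. Since $40\le r_i$, all ends along a succession of them stay within $20$ of the first one. Such a succession is finite, because the clusters are distinct. There are thus infinitely many long pieces, and each ends at a site $a\in D_1$ within $20$ of the start $a+b$ of the next. The translate by $a$ of $A^b(n)$ holds, so by (iii) the two pieces are connected in the repaired lattice. That lattice percolates, which proves Eq.~(\ref{upper}).

It remains to construct neighborhoods attaining the bound of Theorem 2. Put $R'=R\wedge\lfloor\theta_1L\rfloor$ and $u=(R',R')$. For $R'$ below a large constant take $F=\{u\}$. Otherwise let
\[
\phi=\lfloor k/2\rfloor\wedge\lfloor1/\alpha_1(R')\rfloor,\qquad
d=\lfloor R'/(100\phi)\rfloor,\qquad
F=\{u-(md,0):0\le m<\phi\}.
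\]
By Eq.~(\ref{apriori}), $\phi\le C\sqrt{R'}$, so $d\ge1$. Also
\[
\sum_{m=1}^{\phi}\alpha_1(md)\le C\alpha_1(R')\sum_{m=1}^\phi(\phi/m)^{1/2}\le C\phi\,\alpha_1(R')\le C,
\]
so Eq.~(\ref{dilute}) holds with an absolute $C_0$. Applying Eq.~(\ref{upper}) to $N=F\cup(-F)$ gives
\begin{equation}
t_*\le C\big[k^{-2}\Phi(x,R)+x\alpha_4(R\wedge L)\big].
\label{design}
\end{equation}
This proves Theorem 2 for $R\le L$.

For $R>L$, put $s=\lceil L\alpha_1(L)\rceil\asymp\sqrt\chi$ and $\Delta=R\wedge ks$. We must show that $t_*\le C\Delta^{-2}$. If $\Delta/L$ is bounded, this follows from Eq.~(\ref{design}). Otherwise let $N$ consist of the nonzero multiples of $s$ on the two axes, up to distance $\Delta/4$. It has at most $k$ sites, and is a diluted form of the cross used in line-of-sight percolation \cite{bjr}.

Consider a row of sites with spacing $s$ on a line through $w$. Count those in $B(w,L)$ which are joined to $\partial B(w,4L)$ by old paths. The mean is at least $c$. By Eq.~(\ref{pair}) and the summation just used, the second moment is at most $C$. So the count is positive with probability at least $c$, and the same holds for a column. Adding an old circuit in $B(w,4L)\setminus B(w,2L)$ and using FKG, the row and the column are connected inside $B(w,4L)$ with probability at least some $c_1>0$.

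Tile the plane by a chessboard of squares of side $\Delta/10$. Fix a large integer $m$ and assume $\Delta\ge1000mL$. Along the diagonal of each black square place $m$ small squares of side $\Delta/(100m)$. We keep their projections on both axes at least $10L$ from each other and from the edges. In each small square select the first marked site, in a fixed order, if there is one. For $t\ge Cm^2\Delta^{-2}$, each small square independently provides a selected hub with probability at least $c$.

Take two black squares sharing a corner. The row of each selected hub in the first crosses the column of each selected hub in the second. The boxes of radius $4L$ around the crossing points are disjoint and lie in a white square. Given the selected hubs, the pairs are therefore connected through these boxes independently, each with probability at least $c_1$. With probability tending to one as $m\to\infty$, both squares have at least $cm/2$ selected hubs and this random bipartite graph is connected. These events have a bounded range of dependence on the lattice of black squares. For a large fixed $m$ they percolate by the Peierls argument. Hence $t_*\le C\Delta^{-2}$, and Theorem 2 is proved.

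Several consequences can be read off.
\begin{itemize}
\item For every fixed neighborhood, including N$^3$ and N$^4$, both $y$ and $v$ are of order $x$ as $x\to0$.
\item With a bounded number of bonds, the cost per destroyed site is of order $\alpha_4(R)/\alpha_1(R)^2\le CR^{-\kappa}$ for $R\le L$. The advantage of longer bonds seen in Ref.~\cite{gm} thus grows at least as a power of the range. Beyond the correlation length, longer bonds gain at most a constant factor.
\item For $R\le L$, the lowest cost falls as $k^{-2}$ until $k$ reaches $1/\alpha_1(R)\le C\sqrt R$. Further bonds gain at most a constant factor, even if they fill the whole box.
\item The proofs apply unchanged to the triangular lattice, seen as $\mathbb Z^2$ with the extra nearest neighbor vectors $\pm(1,-1)$ and with vacant paths using the same steps as old ones. There $\alpha_1(R)=R^{-5/48+o(1)}$, $\alpha_4(R)=R^{-5/4+o(1)}$ and $\chi=x^{-43/18+o(1)}$ \cite{exp}, which gives the last column of Tab.~\ref{tab}.
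\end{itemize}

\bigskip

In summary, the two repair strategies of Galam and Malarz obey the same cost law, and its dependence on the damage, the range and the number of bonds is now determined up to universal factors. The law is proved for $x\le x_0$, and we have not estimated its constants. On the square lattice it is expressed through arm probabilities. The numerical exponents of Tab.~\ref{tab} are expected to hold there by universality, but we claim them only for the triangular lattice.

\end{document}
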